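\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bf}{\mathcal B_f}

\begin{document}

\title[The induced metric and porosity of branch sets]{Short proofs for the canonical induced metric and the porosity of branch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Guo and Williams: the theorem on the canonical induced metric of a map, and the index-free porosity theorem for branch sets and their images. For the second, one cochain replaces the construction of a homotopy inverse, and one packing lemma replaces the annular distortion estimates. Two examples show that three of its four conclusions must be understood as countable porosity.
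\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space in which any two points lie in a continuum. The Mazurkiewicz construction takes a pseudometric $p$ on $X$ to
\[
p_M(x,x')=\inf\{\diam_pE: E\text{ is a continuum and }x,x'\in E\}.
\]
For a continuous map $f:X\to(Y,d_Y)$, put $f^*d_Y(x,x')=d_Y(f(x),f(x'))$. Guo and Williams \cite{GW} study the induced metric $d_f=(f^*d_Y)_M$. They show that it is canonical, and then prove a much harder theorem on the size of branch sets. We reprove both results. Their embedding theorem is not considered here.

\subsection{The induced metric}
The map $f$ is \emph{$L$-BDD} if it changes the diameter of each continuum by a factor between $1/L$ and $L$. It is \emph{$L$-BLD} if the same holds for lengths of curves. Continua are always taken in the given topology of $X$, and a metric inducing that topology is \emph{compatible}.

\begin{theorem}\label{thm:metric}
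Let $X$ and $f$ be as above.
\begin{itemize}
\item[(a)] Suppose that $f$ is $L$-BDD for a compatible metric $\rho$. Then $d_f$ is a metric and $L^{-1}\rho_M\le d_f\le L\rho_M$. If $\rho$ has $C$-bounded turning, then $L^{-1}\rho\le d_f\le LC\rho$, and $d_f$ is the only compatible metric $\sigma=\sigma_M$ for which $f$ is $1$-BDD.
\item[(b)] Suppose that $X$ is a connected metric manifold and $f$ is finite-to-one. Then $d_f$ is a compatible metric. It is proper if $f$ and $Y$ are proper.
\end{itemize}
In both cases $(d_f)_M=d_f$, every continuum has $\diam_{d_f}E=\diam f(E)$, and $f:(X,d_f)\to Y$ is $1$-BDD and $1$-BLD.
\end{theorem}

This contains \cite[Theorem 1.2]{GW}, where (b) also assumes that $f$ is open and that $Y$ is a manifold with a locally length metric.

\subsection{Quantitative porosity of branch sets}
A \emph{branched covering} is a continuous, discrete and open map. Its \emph{branch set} $\Bf$ is the set where it fails to be a local homeomorphism. For Euclidean quasiregular maps, Sarvas \cite{Sa} bounded the dimension of $f(\Bf)$ and Bonk and Heinonen \cite{BH} bounded that of $\Bf$. Onninen and Rajala \cite{OR} treated more general targets.

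Let $H_f(x,r)$ be the ratio of the supremum to the infimum of $d(f(x),f(z))$ over the sphere $d(x,z)=r$. Let $U(x,f,s)$ be the $x$-component of $f^{-1}(B(f(x),s))$, and let $H_f^*(x,s)$ be the corresponding ratio for $d(x,z)$ over $z\in\partial U(x,f,s)$. A ratio with denominator zero is infinite. Put
\begin{align*}
S_{H,R}&=\{x:H_f(x,r)\le H\text{ whenever }r<R\},\\
S^*_{H,R}&=\{x:H^*_f(x,s)\le H\text{ whenever }s<R\},
\end{align*}
and write $i(x,f)$ for the local index.

\begin{theorem}\label{thm:porous}
Let $f:X\to Y$ be a branched covering between locally doubling metric generalized $n$-manifolds, where $X$ is locally linearly locally $n$-connected and $Y$ has bounded turning. Let $H\ge1$ and $R>0$, and let $G$ be one of the sets
\[
S_{H,R}\cap\Bf,\qquad S^*_{H,R}\cap\{x:i(x,f)=m\}\quad(m\ge2).
\]
Then $G$ is $\delta$-porous, and each point of $G$ has a neighborhood $U$ such that $f(G\cap U)$ is $\delta$-porous. Here $\delta>0$ depends only on $H$ and the data of $X$ and $Y$. In particular, $S_{H,R}\cap\Bf$, $S^*_{H,R}\cap\Bf$ and their images are countable unions of $\delta$-porous sets.
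\end{theorem}

The hypotheses are those of \cite[Theorem 1.3]{GW}, which calls these four sets ``quantitatively porous''. For $S_{H,R}\cap\Bf$ we prove exactly that. For the other three, the literal reading is false: Example~\ref{ex:image} shows that the images must be localized, and Example~\ref{ex:star} shows that $S^*_{H,R}\cap\Bf$ must be decomposed. Countable porosity is the form announced in \cite{GW16}, and it is what the measure and dimension corollaries of \cite{GW} use.

\subsection{Comparison with earlier proofs}
Theorem~\ref{thm:metric} is already elementary in \cite{GW}. We condense that argument, and dispense with normal neighborhoods and with the formula for length in terms of diameters.

The larger gain is in Theorem~\ref{thm:porous}. We keep the plan of Guo and Williams, which sets doubling against a Newman-type theorem in the spirit of McAuley and Robinson \cite{MR}. Both halves become shorter.

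(1) In \cite[Section 4.1]{GW}, a controlled continuous homotopy inverse of $f$ is built from nerves, partitions of unity and dominating complexes. Only the degree of $f$ matters, so we choose an arbitrary point in each fiber and write down a cochain. The model is the classical proof of the Vietoris--Begle theorem.

(2) In \cite[Section 4.2]{GW}, the target is remetrized, paths are lifted, and a chain lemma and three annular distortion propositions are proved. We show that both dilatation bounds imply one condition which is symmetric in $d_X$ and $f^*d_Y$. A single packing lemma then gives porosity in $X$ and, with the two pseudometrics exchanged, in $Y$. The packing idea comes from the theory of weak quasisymmetry (\cite{TV}, \cite[Theorem 10.19]{He}) and is also used in \cite{GW}.

The later proofs we know of concern BLD maps only. Luisto \cite{Lu} derives porosity from a Newman property by a blow-up argument. Zhong \cite{Zh} uses approximate inverses to obtain uniform porosity for Riemannian targets, with constants depending on the degree.

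\smallskip
\textbf{Structure.} Section~\ref{sec:prelim} lists the standard facts we use; no result of \cite{GW} is among them. Sections~\ref{sec:metric} and~\ref{sec:porous} prove the two theorems. The examples in Section~\ref{sec:examples} are not needed for the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric conditions}
A set $A$ is \emph{$\delta$-porous} if, for each $x\in A$ and all small $r$, the set $B(x,r)\setminus A$ contains a ball of radius $\delta r$. A pseudometric is \emph{doubling} if the size of an $r$-separated subset of a ball of radius $ar$ is bounded in terms of $a$. A space has \emph{$C$-bounded turning} if any two points $x,x'$ lie in a continuum of diameter at most $Cd(x,x')$.

The connectivity hypothesis on $X$ provides $\lambda\ge1$ with the following property. For $x$ near any given point, $r$ small and $0\le k\le n$, every map $S^k\to B(x,r)$ extends to a map of the $(k+1)$-disk into $B(x,\lambda r)$. The \emph{data} are $n$, $\lambda$, the local doubling constants, and the bounded turning constant $C$ of $Y$.

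\subsection{Generalized manifolds and local degree}
Generalized $n$-manifolds are locally compact, separable and finite-dimensional. We take $n\ge2$, since otherwise there are no branch points. Cohomology is integral Alexander--Spanier cohomology. Its $k$-cochains are arbitrary functions of $(k+1)$-tuples of points, modulo those that vanish locally. The first two facts below are the usual local degree theory; see \cite{HR,Va} and \cite[V.16]{Br}.

\begin{itemize}
\item[(T1)] Each $x_0\in X$ has arbitrarily small \emph{normal neighborhoods} $U$. This means that $U$ and $V=f(U)$ are connected, open and orientable, and $f:U\to V$ is proper with $\{x_0\}$ as a fiber. The map $f^*:H^n_c(V)\to H^n_c(U)$ of infinite cyclic groups is multiplication by $\pm i(x_0,f)$, and the local indices on each fiber add up to $i(x_0,f)$. Also $\Bf=\{x:i(x,f)\ge2\}$.
\item[(T2)] For open $W\subset U$, the group $H_c^n(W)$ is free abelian on the components of $W$. The map induced by an inclusion sends each component to the one containing it.
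\item[(T3)] Being $n$-dimensional and locally $n$-connected, $X$ is locally contractible \cite[Chapter V]{Hu}. So on open subsets of $X$, the map $v$ sending a singular simplex to its tuple of vertices identifies Alexander--Spanier and singular cohomology, with or without compact supports. Singular cochains may also be taken modulo those that vanish locally \cite[I.7, III.1--2]{Br}.
\end{itemize}

\section{The canonical induced metric}\label{sec:metric}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Two intersecting continua form a continuum, so $d_f$ is a pseudometric. By definition,
\begin{equation}\label{eq:sandwich}
d_Y(f(x),f(x'))\le d_f(x,x')\le\diam f(E)
\end{equation}
whenever $x,x'$ lie in a continuum $E$. The supremum over $x,x'\in E$ gives $\diam_{d_f}E=\diam f(E)$. The infimum of this identity over all $E$ containing two given points gives $(d_f)_M=d_f$. If $E$ is a subcurve of a curve $\gamma$, the last term of \eqref{eq:sandwich} is at most the length of its image. Summing over partitions shows that the $d_f$-length of $\gamma$ is the length of $f\circ\gamma$.

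(a) Taking infima in the BDD inequality gives $L^{-1}\rho_M\le d_f\le L\rho_M$. The rest follows because $\rho\le\rho_M$ always holds, $\rho_M\le C\rho$ under bounded turning, and the case $L=1$ reads $\sigma_M=d_f$.

(b) Let $D$ be a closed coordinate ball about $x$ with no other point of the fiber of $x$. A continuum that contains $x$ and leaves $D$ meets $\partial D$. Hence
\[
d_f(x,\cdot)\le\diam f(D)\ \text{ on }D,\qquad
d_f(x,\cdot)\ge d_Y(f(x),f(\partial D))>0\ \text{ off }D.
\]
Letting $D$ shrink shows that $d_f$ is a compatible metric. By \eqref{eq:sandwich}, a closed $d_f$-ball is a closed subset of the preimage of a closed ball, which gives properness.
\end{proof}

\section{Quantitative porosity of the branch set}\label{sec:porous}

Fix $x_0\in G$ and a normal neighborhood $U$ of $x_0$ with $\diam U<R$. Put $V=f(U)$ and $y_0=f(x_0)$. From now on, fibers and preimages are taken in $U$. By properness, $f^{-1}(B(y_0,s))$ shrinks to $x_0$ as $s\to0$. Moreover,
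\begin{equation}\label{eq:single}
f^{-1}(f(x))=\{x\}\qquad\text{for all }x\in G\cap U.
\end{equation}
For $G=S_{H,R}\cap\Bf$, a second point $x'$ in the fiber would make $H_f(x,d(x,x'))$ infinite. For the other sets, $i(x,f)=i(x_0,f)$, and the sum formula in (T1) applies.

\subsection{Quantitative topology}
Put $\Lambda=(6\lambda)^{n+1}$ and $\varepsilon=1/(6\Lambda^2)$. We start with the usual extension over skeleta, as in \cite{Pe}.

\begin{lemma}\label{lem:fill}
Let $P$ be a $\Delta$-complex, or the product of one with $[0,1]$, with $\dim P\le n+1$. Let $Q$ be a subcomplex containing all vertices. Suppose that $\phi:Q\to U$ takes values close to $x_0$, that $t$ is small, and that $\diam\phi(e\cap Q)<t$ for each closed cell $e$. Then $\phi$ extends to $P$ with $\diam\phi(e)<\Lambda t$ for each $e$.
\end{lemma}

\begin{proof}
Suppose that the $(k-1)$-cells have images of diameter less than $(6\lambda)^{k-1}t$. The boundary of a $k$-cell not in $Q$ is then mapped into a ball of radius $3(6\lambda)^{k-1}t$. So the cell can be filled with diameter less than $(6\lambda)^kt$.
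\end{proof}

\begin{proposition}\label{prop:newman}
For every small $r$, some fiber meets $B(x_0,r)$ and has diameter at least $\varepsilon r$.
\end{proposition}

\begin{proof}
Suppose not. We show that $f^*:H^n_c(V)\to H^n_c(U)$ is onto, contradicting $i(x_0,f)\ge2$.

Put $t=\varepsilon r$ and $V'=f(B(x_0,r))$. Call a set or tuple of points of $V'$ \emph{short} if its preimage has diameter less than $t$. Call a singular simplex in $U$ short if its image under $f$ is short. Since $f$ is open and proper, each point of $V'$ has a short neighborhood.

The short tuples with at most $n+2$ entries form a $\Delta$-complex. Send each vertex $y$ to any point of $f^{-1}(y)$ and apply Lemma~\ref{lem:fill}. This gives singular simplices $T(y^0,\dots,y^k)$ of diameter less than $\Lambda t$, and $T$ commutes with taking faces. If $\sigma$ is a short simplex of dimension at most $n$, then $\sigma$ and $Tfv\sigma$ together have diameter less than $2\Lambda t$. Apply Lemma~\ref{lem:fill} again, to the prisms between them. We obtain chains $D\sigma$, lying within $2\Lambda^2t=r/3$ of $\sigma$, with
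\[
Tfv\sigma-\sigma=\partial D\sigma+D\partial\sigma .
\]

By (T2) and (T3), a generator of $H^n_c(U)$ is represented by a singular cocycle $c$ that vanishes on all simplices missing $B(x_0,r/3)$. Define
\[
\psi=cT\ \text{ on short $(n+1)$-tuples},\qquad
\beta=cD\ \text{ on short $(n-1)$-simplices},
\]
and let both be zero otherwise. Since $c\partial=0$, the identities
\begin{equation}\label{eq:cocycle}
\psi\partial=0,\qquad \psi fv-c=\beta\partial
\end{equation}
hold on short tuples and short simplices. Hence they hold locally over $V'$.

Let $A=f(\overline B(x_0,2r/3))$, a compact subset of $V'$. By the diameter bounds, $\psi$ vanishes on tuples in $V\setminus A$, and $c$ and $\beta$ vanish on simplices in $U\setminus f^{-1}(A)$. So all three have compact support, and \eqref{eq:cocycle} holds locally everywhere. By (T3), $f^*[\psi]=[c]$.
\end{proof}

The next lemma is needed only for $S^*_{H,R}$. It is the familiar passage from contractibility to linear local connectivity; compare \cite{BK}.

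\begin{lemma}\label{lem:bubble}
Let $W$ be an open subset of a small enough neighborhood of $x_0$. If $x\in W$ and $\partial W\subset B(x,t)$, then $W\subset\overline B(x,4\Lambda t)$.
\end{lemma}

\begin{proof}
Put $A=\overline B(x,t)$ and $A'=\overline B(x,4\Lambda t)$, and suppose that $w\in W\setminus A'$. Then $4\Lambda t<\diam W$ is small. So $A'$ is compact in $U$, and there is $w'\in U\setminus(A'\cup W)$.

By Lemma~\ref{lem:fill}, the singular simplices of dimension at most $n$ in $B(x,2t)$ contract to $x$ within $B(x,4\Lambda t)$, compatibly with faces. Since $n\ge2$, (T3) shows that the restriction $H^{n-1}(A')\to H^{n-1}(A)$ is zero. Now consider the exact sequence
\[
H^{n-1}(A')\to H^n_c(U\setminus A')\to H^n_c(U).
\]
By (T2), the difference of the components of $w$ and $w'$ in the middle group comes from $H^{n-1}(A')$. By naturality, its image in $H^n_c(U\setminus A)$ is zero. So $w$ and $w'$ lie in one component of $U\setminus A$. This is impossible, because $\partial W\subset A$.
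\end{proof}

\subsection{Distortion}
Let $p,q$ be pseudometrics on a set $Z$, and let $K\ge1$. Call $x\in Z$ \emph{good} if, for all $a,b\in Z$,
\begin{equation}\label{eq:good}
p(x,b)>Kp(x,a)\quad\Longrightarrow\quad q(x,a)\le Kq(x,b).
\end{equation}
By contraposition, this condition is \emph{symmetric in $p$ and $q$}.

\begin{lemma}\label{lem:good}
Let $Z$ be a small enough neighborhood of $x_0$. Then each $x\in G\cap Z$ is good for $f^*d_Y$ and $d_X$, with $K=H\max\{C,8\lambda\Lambda\}$.
\end{lemma}

\begin{proof}
Suppose that $s:=d(f(x),f(b))>Kd(f(x),f(a))$. Join $f(x)$ to $f(a)$ by a continuum $\gamma\subset V$ with
\[
\diam\gamma\le Cd(f(x),f(a))<s/H .
\]
Put $\Gamma=f^{-1}(\gamma)$. The map $f:\Gamma\to\gamma$ is open and closed. So each nonempty open and closed subset of $\Gamma$ maps onto $\gamma$, and contains $x$ by \eqref{eq:single}. Thus $\Gamma$ is connected, and it contains $x$ and $a$.

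Let $x\in S_{H,R}$. On the sphere about $x$ through $b$ we have $d(f(x),f(\cdot))\ge s/H$, so $\Gamma$ misses that sphere. Hence $d(x,a)<d(x,b)$.

Let $x\in S^*_{H,R}$. The set $W=U(x,f,s)$ contains $\Gamma$ but not $b$. Since $Z$ is small, $s<R$ and $W$ lies close to $x_0$. Some path joins $x$ to $b$ in $B(x,2\lambda d(x,b))$, and it meets $\partial W$. Hence $\partial W\subset B(x,2H\lambda d(x,b))$, and Lemma~\ref{lem:bubble} gives $d(x,a)\le 8H\lambda\Lambda\,d(x,b)$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $q$ be doubling and $\eta>0$. There is $\theta\in(0,1)$, depending only on $K$, $\eta$ and the doubling constant, with the following property. Let $z,z',w\in Z$ and $h>0$ satisfy $p(z,z')\le2\theta h$ and $p(z,w)\ge h$. Suppose that for each $t\in(0,h)$ some good point $x$ has $|p(z,x)-t|<\theta h$. Then
\[
q(z,z')\le\eta\,q(z,w).
\]
\end{lemma}

\begin{proof}
Choose $N$ so that, for every $u>0$, no closed $q$-ball of radius $K(1+2/\eta)u$ contains $N$ points at mutual distances at least $u/K$. Put $\theta=\frac12(9K)^{-N}$ and $t_k=(9K)^{-k}h$. Pick good points $x_1,\dots,x_N$ with
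\[
t_k/2<p(z,x_k)<3t_k/2 .
\]
Let $u=\min_k\max\{q(x_k,z),q(x_k,z')\}$, attained at $k=i$.

For $j<k$ we have $p(x_k,x_j)>3Kt_k$, while $p(x_k,z)$ and $p(x_k,z')$ are less than $3t_k$. So \eqref{eq:good} at $x_k$ gives
\[
q(x_k,x_j)\ge u/K .
\]
For every $j$ we have $p(x_i,w)>3Kt_1$ and $p(x_i,x_j)<3t_1$. So \eqref{eq:good} at $x_i$ gives
\[
q(x_i,x_j)\le Kq(x_i,w)\le K(u+q(z,w)).
\]
If $2u>\eta\,q(z,w)$, these two bounds contradict the choice of $N$. Hence $q(z,z')\le2u\le\eta\,q(z,w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:porous}}
Take $Z$ as in Lemma~\ref{lem:good}, so small that $d_X$ and $f^*d_Y$ are both doubling on it. Let $\theta$ be given by Lemma~\ref{lem:pack} for $\eta=\varepsilon/4$ and the larger doubling constant. Put
\[
\delta=\varepsilon\theta/8 .
\]
At small scales, all the points of $U$ chosen below lie in $Z$.

\smallskip
\emph{Porosity of $G$ at $x_0$.} Let $r$ be small, and suppose that $B(x_0,r)\setminus G$ contains no ball of radius $\delta r$. Put $h=\varepsilon r/8$. Then each point of $B(x_0,r/2)$ is at distance less than $\delta r=\theta h$ from $G$.

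Proposition~\ref{prop:newman} gives $z\in B(x_0,r/4)$ and $w$ with $f(z)=f(w)$ and $d(z,w)\ge h$. Since $U$ is connected, it has points at every distance $t\in(0,h)$ from $z$. So for each such $t$ some $x\in G$ has $|d(z,x)-t|<\theta h$. The value $t=\theta h$ gives $z'\in G$ with $0<d(z,z')<2\theta h$. Lemma~\ref{lem:pack}, with $p=d_X$ and $q=f^*d_Y$, yields $f(z)=f(z')$. This contradicts \eqref{eq:single}.

\smallskip
\emph{Porosity of $f(G\cap U)$ at $y_0$.} Let $s$ be small, and suppose that $B(y_0,s)\setminus f(G\cap U)$ contains no ball of radius $\delta s$. Put $h=s/8$. Then each point of $B(y_0,s/2)$ is at distance less than $\theta h$ from $f(G\cap U)$.

Let $w_1$ be a point nearest to $x_0$ with $d(f(w_1),y_0)\ge2h$. Then $r=d(x_0,w_1)$ is positive and tends to $0$ with $s$. Proposition~\ref{prop:newman} gives $z\in B(x_0,r)$ and $z'$ with $f(z)=f(z')$ and $d(z,z')\ge\varepsilon r/2$. Note that $d(f(z),y_0)<2h$. For some $w\in\{x_0,w_1\}$ we have $d(f(z),f(w))\ge h$. Since $V$ is connected, it has points at every distance $t\in(0,h)$ from $f(z)$, and they lie in $B(y_0,s/2)$. So Lemma~\ref{lem:pack} applies with $p=f^*d_Y$ and $q=d_X$. It gives
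\[
d(z,z')\le\tfrac{\varepsilon}{4}\,d(z,w)<\varepsilon r/2,
\]
a contradiction.

\smallskip
By \eqref{eq:single}, $U$ is a normal neighborhood of every point of $G\cap U$. The second argument therefore applies at every point of $f(G\cap U)$. Finally, countably many such sets $U$ cover $G$, which gives the last assertion of the theorem. \qed

\section{Two counterexamples}\label{sec:examples}

\begin{example}[The images must be localized]\label{ex:image}
Let $g(z)=\cos(\sqrt2z)+i\cos(\sqrt3z)$, and consider the entire function
\[
f(z)=g(z)-g'(z)\sin z+3\sin^2z .
\]
At $z_k=2\pi k$, $k\in\Z$, we have $f'(z_k)=0$ and $|f''(z_k)|=|6-g''(z_k)|\ge1$. Also $f'''$ is bounded on the strip $|\operatorname{Im}z|\le1$. By Taylor's formula, all the $z_k$ are branch points of index $2$ in $S_{2,R}\cap S^*_{2,R}$, for a single $R>0$. By Kronecker's theorem, the values $f(z_k)=g(z_k)$ are dense in a square. So neither $f(S_{2,R}\cap\Bf)$ nor $f(S^*_{2,R}\cap\Bf)$ is porous.
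\end{example}

\begin{example}[The set $S^*_{H,R}\cap\Bf$ must be decomposed]\label{ex:star}
Let $X$ be Euclidean $\R^3$. Let $Y$ be $\R^3$ with the metric $\varphi(|y-y'|)$, where
\[
\varphi(t)=\max_{k\in\Z}\,2^k\min\{1,4t/100^k\}.
\]
The function $\varphi$ is continuous, nondecreasing and subadditive, and $\varphi(100t)=2\varphi(t)$. So $Y$ is doubling and has $1$-bounded turning. Since $\varphi$ is constant on $[1/4,12]$, each ball of $Y$ is a Euclidean ball with radius in $100^k\cdot(12,25]$ for some $k$.

Fix a small $\tau>0$. Choose points $x_1,\dots,x_M$ with $\tau<|x_j|<1$ that are $2\tau$-dense in the unit ball. Let $\omega$ be the $M$-fold winding map about the $e_3$-axis, and $\omega'$ the $2$-fold winding map about the $e_1$-axis. The set $\omega^{-1}(\overline B(e_1,1/4))$ consists of $M$ disjoint smooth balls.

Any two orientation-preserving smooth embeddings of $M$ disjoint balls in a connected oriented $3$-manifold differ by a compactly supported diffeomorphism \cite[Chapter 8]{Hi}. Hence there is a homeomorphism
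\[
\Phi:\{\tau\le|x|\le1\}\to\{1/2\le|x|\le2\},
\]
equal to a dilation on each boundary sphere, such that $\omega\circ\Phi$ maps a small ball about each $x_j$ onto the Euclidean ball $B(e_1,1/4)$ by a similarity. Put $\Phi(x)=2x$ for $1\le|x|\le25$. Extend $\Phi$ to a homeomorphism of $\R^3$ by $\Phi(\kappa x)=100\Phi(x)$, where $\kappa=25/\tau$. Then $f=\omega'\circ\omega\circ\Phi:X\to Y$ is a branched covering, and it branches at $0$ and at each $\kappa^kx_j$.

Over each shell $2\le|y|/100^k\le50$, the norm $|f(x)|$ is proportional to $|x|$. So $H_f^*(0,s)=1$ for all $s$. Now consider a ball of $Y$ about $f(x_j)=e_1$. If its Euclidean radius is at most $1/4$, then $U(x_j,f,s)$ is a round ball about $x_j$. Otherwise its boundary lies in one of those shells with $k\ge0$, and $\partial U(x_j,f,s)\subset\{a\le|x|\le6a/5\}$ for some $a\ge5$. In both cases $H^*_f(x_j,s)\le2$.

By scaling, $S^*_{2,R}\cap\Bf$ contains $0$ and all the points $\kappa^kx_j$, for every $R$. So it is not $3\tau$-porous, although $X$ and $Y$ do not depend on $\tau$.
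\end{example}

\begin{thebibliography}{99}
\bibitem{BH} M. Bonk and J. Heinonen, \emph{Smooth quasiregular mappings with branching}, Publ. Math. IH\'ES 100 (2004), 153--170.
\bibitem{BK} M. Bonk and B. Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. 150 (2002), 127--183.
\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.
\bibitem{GW} C.-Y. Guo and M. Williams, \emph{The canonical induced metric for topological branched coverings and geometric applications}, arXiv preprint, first version September 2015.
\bibitem{GW16} C.-Y. Guo and M. Williams, \emph{The branch set of a quasiregular mapping between metric manifolds}, C. R. Math. Acad. Sci. Paris 354 (2016), 155--159.
\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.
\bibitem{HR} J. Heinonen and S. Rickman, \emph{Geometric branched covers between generalized manifolds}, Duke Math. J. 113 (2002), 465--529.
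\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.
\bibitem{Lu} R. Luisto, \emph{A Newman property for BLD-mappings}, Conform. Geom. Dyn. 23 (2019), 135--146.
\bibitem{MR} L. F. McAuley and E. E. Robinson, \emph{On Newman's theorem for finite-to-one open mappings on manifolds}, Proc. Amer. Math. Soc. 87 (1983), 561--566.
\bibitem{OR} J. Onninen and K. Rajala, \emph{Quasiregular mappings to generalized manifolds}, J. Anal. Math. 109 (2009), 33--79.
\bibitem{Pe} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990), 387--395.
\bibitem{Sa} J. Sarvas, \emph{The Hausdorff dimension of the branch set of a quasiregular mapping}, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 297--307.
\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.
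\bibitem{Va} J. V\"ais\"al\"a, \emph{Discrete open mappings on manifolds}, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966).
\bibitem{Zh} D. Zhong, \emph{Pullback metrics and homological obstructions to BLD remetrization of branched covers}, arXiv:2610.01087.
\end{thebibliography}

\end{document}
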